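\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\let\phi\varphi
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Operators of the $N=1$ supersymmetric KdV equation]{(Non)local
Hamiltonian and symplectic structures and recursions of the $N=1$
supersymmetric KdV equation: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kersten, Krasil'shchik and Verbovetsky computed the first few recursion
operators, Hamiltonian structures and symplectic structures of the $N=1$
supersymmetric KdV equation in a particular nonlocal extension. We solve
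their determining equations in all orders, in an arbitrary irreducible
covering, and in the class of all rational pseudodifferential operators.
The operators may have either parity and may depend explicitly on $x$,
$t$ and $\theta$. The recursion operators form the field of rational
functions of the known operator $R$, and the pre-Hamiltonian and
presymplectic operators form one-dimensional spaces over this field. The
polynomials in $R$ give exactly the operators that have a canonical
representation in terms of iterated integrals. The local Hamiltonian
structure is unique up to a factor, and there is no local symplectic
structure.
\end{abstract}
\maketitle

\section*{Introduction}

The KdV equation $u_t=-u_{xxx}+6uu_x$ has an integrable $N=1$
supersymmetric extension \cite{MR,Ma88},
\begin{equation}\label{eq:comp}
 u_t=-u_{xxx}+6uu_x+3\phi_{xx}\phi,\qquad
 \phi_t=-\phi_{xxx}+3(u\phi)_x,
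\end{equation}
with an odd field $\phi$. Let $\p$ be the total $x$-derivative and
$\theta$ an odd variable, and put $D=\p_\theta+\theta\p$ and
$\Phi=\phi+\theta u$. Then $D^2=\p$, and \eqref{eq:comp} becomes
\begin{equation}\label{eq:skdv}
 \Phi_t=-\Phi_{xxx}+3(\Phi U)_x,\qquad U=D(\Phi).
\end{equation}
This equation is bi-Hamiltonian \cite{FMR,OP}; see also the survey
\cite{Ma00}. Its Hamiltonian operator $K$ and symplectic operator $J$
give recursion operators $R$ for symmetries and $L$ for generating
functions:
\begin{equation}\label{eq:KJ}
\begin{gathered}
 K=D^5-3\Phi\p-UD-2\Phi_x,\qquad J=\p^{-1}(D^3-\Phi)\p^{-1},\\
 R=KJ,\qquad L=JK.
\end{gathered}
\end{equation}

Kersten, Krasil'shchik and Verbovetsky \cite{KKV} made a systematic
computation of operators of these four types. They extended
\eqref{eq:skdv} by twelve nonlocal variables and found two or three
operators of each type, starting with \eqref{eq:KJ}. All of them have the
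\emph{canonical} (weakly nonlocal) form
\begin{equation}\label{eq:can}
 \sum_{i\ge0}a_iD^i+\sum_\beta b_\beta D^{-1}c_\beta
 \qquad\text{(finite sums)}.
\end{equation}
Such a computation cannot exclude further operators of higher order, with
other nonlocal variables, or with more complicated nonlocal terms, and one
might well expect some. Equation \eqref{eq:skdv} has five hierarchies of
symmetries, of both parities. Some supersymmetric KdV equations carry odd
Poisson brackets \cite{Po}. The Krichever--Novikov equation has two
recursion operators, neither of which is a rational function of the other
\cite{DS}.

We prove that \eqref{eq:KJ} generates all operators of the four types, and
we determine how nonlocal each of them is. In every irreducible covering
the complete list of rational operators is the following one, where $h$ is
a rational function with constant coefficients.

\medskip
\begin{center}
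\begin{tabular}{|l|c|c|}
\hline
Type of operator & General form & Local if and only if\\
\hline
Recursions for symmetries & $h(R)$ & $h$ is constant\\
Recursions for generating functions & $h(L)$ & $h$ is constant\\
Pre-Hamiltonian & $h(R)K$ & $h$ is constant\\
Presymplectic & $Jh(R)$ & $h=0$\\
\hline
\end{tabular}
\end{center}
\medskip

\noindent
Such an operator can be written in the form \eqref{eq:can} by means of
iterated integrals if and only if $h$ is a polynomial.

The closest earlier statement known to us concerns the classical KdV
equation. Demskoi and Sokolov \cite{DS} state, without giving a proof,
that its weakly nonlocal recursion operators with local coefficients are
the polynomials in the Lenard operator. Our argument also covers KdV, with
rational operators and arbitrary nonlocal coefficients
(Remark~\ref{rem:kdv}). Time-dependent formal recursion operators with
local coefficients were described for scalar equations in \cite{Se99}.
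Weak nonlocality of powers of recursion operators is studied in
\cite{Ca,EOR,MN,Se04}.

Section~\ref{sec:1} gives the definitions and reduces the problem to
matrices of operators over an ordinary differential field.
Section~\ref{sec:2} contains the classification. Its main idea is that the
general formal solution of the determining equations involves infinitely
many independent nonlocal functions, while a rational operator can involve
only finitely many. Section~\ref{sec:3} discusses what remains open.

\section{Description of the method}\label{sec:1}

Products of operators are compositions. For an operator $X$, we write
$X_t$ for the result of differentiating its coefficients and $X_-$ for its
part of negative order.

\subsection{Nonlocal variables}

A \emph{covering} of \eqref{eq:comp} is given by even or odd variables
$w^\alpha$, finite or infinite in number, and by equations
$w^\alpha_x=A^\alpha$, $w^\alpha_t=B^\alpha$ compatible with
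\eqref{eq:comp}. Let $\mathcal F$ be the algebra of complex-valued
functions of finitely many of the coordinates $x$, $t$, $u_j=\p^j(u)$,
$\phi_j=\p^j(\phi)$, $w^\alpha$, smooth in the even coordinates and
polynomial in the odd ones. The total derivatives $\p$ and $\p_t$ are
commuting even derivations of $\mathcal F$. Superfields are elements of
$\mathcal F[\theta]$; a nonlocal superfield, as used in \cite{KKV}, is
replaced by its components.

A \emph{first integral} is a function $c\in\mathcal F$ with $c_x=c_t=0$.
The covering is \emph{irreducible} if all its first integrals are
constant.

\subsection{Rational operators}

We work in the algebra of series $\sum_{i\le m}a_iD^i$ with
$a_i\in\mathcal F[\theta]$. The \emph{rational} operators form the
smallest subalgebra that contains all differential operators and is closed
under taking inverses, whenever these exist as series. This class includes
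the operators \eqref{eq:can}, operators with repeated integrations such as
$aD^{-1}bD^{-1}c$, and operators such as $J^{-1}=\p(D^3-\Phi)^{-1}\p$.
Differential operators are also called \emph{local}.

The linearization of \eqref{eq:skdv} and minus its adjoint are the even
operators
\[
 \ell=-\p^3+3\p(\Phi D+U),\qquad \bar\ell=-\p^3+3(2U-\Phi D)\p.
\]
In operator form, the determining equations of \cite{KKV} are
\begin{align}
 X_t&=\ell X-X\ell &&\text{(recursions for symmetries)},\label{eq:rec}\\
 X_t&=\bar\ell X-X\bar\ell &&\text{(recursions for generating functions)},
 \label{eq:corec}\\
 X_t&=\ell X-X\bar\ell &&\text{(pre-Hamiltonian operators)},\label{eq:ham}\\
 X_t&=\bar\ell X-X\ell &&\text{(presymplectic operators)}.\label{eq:symp}
\end{align}
The only known facts about \eqref{eq:skdv} that our proofs use are that
$K$ satisfies \eqref{eq:ham} and $J$ satisfies \eqref{eq:symp}
\cite{KKV,OP}. Hence $R=D^4+\dotsb$ satisfies \eqref{eq:rec}.

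\subsection{Operators over differential fields}

Let $C=\CC((t))$ and $\UU=C((x))$. The field $\UU$ contains $\CC[[x,t]]$,
and the kernel of $\p$ in $\UU$ is $C$. A differential subfield is a
subfield closed under $\p$. Angle brackets denote adjunction of elements
together with all their $x$-derivatives. We need two classical results
about a differential subfield $\FF\subset\UU$.

\emph{Ore's theorem} \cite{Ore}. The fractions $A^{-1}B$ with
$A,B\in\FF[\p]$, $A\ne0$, form a skew subfield $\FF(\p)$ of the skew field
$\FF((\p^{-1}))$. In a decomposition of an element of $\FF[\p]$ into
irreducible factors, the orders of the factors are unique up to
permutation.

\emph{Ostrowski's theorem} \cite{Ko,Os}. Suppose that $C\subset\FF$ and
that $\xi_1,\dots,\xi_m\in\UU$ have their $x$-derivatives in $\FF$. If the
$\xi_j$ are algebraically dependent over $\FF$, then a nontrivial
$C$-linear combination of them belongs to $\FF$.

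\begin{lemma}\label{lem:fin}
Let $X\in\UU(\p)$ have all its coefficients in a differential subfield
$\FF$. Then $X\in\FF(\p)$. Suppose further that
$\FF=\FF'(\xi_1,\xi_2,\dots)$, where the $\xi_j$ are algebraically
independent over a differential subfield $\FF'$ and $\p(\xi_j)\in\FF'$.
Then $\p X/\p\xi_j=0$ for all but finitely many $j$.
\end{lemma}

\begin{proof}
The condition $X\in\UU(\p)$ says that $\sum_{i=0}^m a_i(\p^iX)_-=0$ for
some $a_i\in\UU$, not all zero. This is a homogeneous linear system for
the $a_i$ with coefficients in $\FF$, so it has a nonzero solution in
$\FF$. Thus $X=A^{-1}B$ with $A,B\in\FF[\p]$. The coefficients of $A$ and
$B$ lie in some differential field $\FF'(\xi_1,\dots,\xi_l)$, which then
contains all coefficients of $X$.
\end{proof}

The derivations $\p/\p\xi_j$ commute with $\p$, so they act on operators
as derivations.

\subsection{Generic points}

Let $\Lambda$ be the Grassmann algebra with generators
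$\ep_1,\dots,\ep_n$ and monomial basis $\ep_I$, $I\subset\{1,\dots,n\}$.
We write $\equiv$ for equality modulo the top monomial
$\ep_1\dotsm\ep_n$. A \emph{point} $z$ assigns real values to the even
coordinates and linear combinations of the $\ep_i$ to the odd ones. The
Taylor expansion
\[
 \tau(a)=\sum_{i,j\ge0}(\p^i\p_t^ja)(z)\,\frac{x^it^j}{i!\,j!}
\]
is a homomorphism $\mathcal F\to\Lambda\otimes\CC[[x,t]]$ that preserves
parity and commutes with $\p$ and $\p_t$. We extend it to
$\mathcal F[\theta]$ and to operators. Write
\[
 \tau(u)=v+(\text{degree}\ge2),\qquad
 \tau(\phi)=\sum_i\ep_ig_i+(\text{degree}\ge3),
\]
where the degree is taken in the $\ep_i$. By \eqref{eq:comp},
\begin{equation}\label{eq:vg}
 v_t=-v_{xxx}+6vv_x,\qquad g_{i,t}=-g_{i,xxx}+3(vg_i)_x.
\end{equation}
The point is \emph{generic} if $v,g_1,\dots,g_n$ and all their
$x$-derivatives are algebraically independent over $C(x)$.

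\begin{lemma}\label{lem:gen}
For every nonzero $a\in\mathcal F[\theta]$ there are $n\ge1$ and a generic
point with $\tau(a)\not\equiv0$.
\end{lemma}

\begin{proof}
Let $a$ depend on $n-1$ odd coordinates. Give them the values
$\ep_1,\dots,\ep_{n-1}$, and choose the values of the even arguments of
$a$ so that $a(z)\ne0$. Since $a(z)$ does not contain $\ep_n$, we have
$\tau(a)\not\equiv0$.

Take $n+1$ real power series in $x$ whose Taylor coefficients are
algebraically independent over $\mathbb Q$. These series and their
derivatives are algebraically independent over $\CC(x)$. Indeed, the
Wronskian of distinct monomials in $x$ and in the derivatives of $n+1$
differential indeterminates is a nonzero polynomial over $\mathbb Q$.
Looking at the lowest power of $x$ in it, we see that it remains nonzero
when the series are substituted. The independence is preserved if
polynomials are added to the series.

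So far only finitely many values of $u_j$ and $\phi_j$ have been fixed.
Choose the others so that $v(x,0)$ and $g_i(x,0)$ differ from the above
series by polynomials. A relation over $C(x)$ can be normalized to have
coefficients in $\CC[[t]][x]$, not all divisible by $t$. Setting $t=0$
would then give a nontrivial relation over $\CC(x)$. Hence the point is
generic.
\end{proof}

\subsection{Matrix representation}

Identify $f_1+\theta f_2\in\UU[\theta]$ with the column $(f_1,f_2)^T$.
Operators over $\UU[\theta]$ become $2\times2$ matrices over
$\UU((\p^{-1}))$, the even operators being the diagonal matrices. In
particular,
\[
 \theta=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
 D=\begin{pmatrix}0&1\\ \p&0\end{pmatrix},\qquad
 D^{-1}=\begin{pmatrix}0&\p^{-1}\\1&0\end{pmatrix}.
\]
An operator over $\Lambda\otimes\UU[\theta]$ is a sum $X=\sum_I\ep_IX_I$
with such matrices $X_I$. Its \emph{body} is $X_\emptyset$.

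We call $X$ rational if all entries of all $X_I$ belong to $\UU(\p)$.
These operators form an algebra. If one of them is invertible, then its
inverse is rational: the body is inverted by Gaussian elimination over
$\UU(\p)$, and the remainder is nilpotent. Consequently, $\tau$ takes
rational operators to rational operators.

Put
\[
 \ell_r=-\p^3+3r\,\p\circ v\quad(r=1,2),\qquad S=\p-v\p^{-1},\qquad
 M=\p^3-4v\p-2v_x.
\]
Substituting $\Phi=\theta v$ in \eqref{eq:KJ}, we find the bodies
\begin{equation}\label{eq:bodies}
\begin{gathered}
 \tau(K)_\emptyset=\begin{pmatrix}0&S\p\\M&0\end{pmatrix},\qquad
 \tau(J)_\emptyset=\begin{pmatrix}0&\p^{-1}\\ \p^{-1}S&0\end{pmatrix},\\
 \tau(R)_\emptyset=\diag(S^2,M\p^{-1}).
\end{gathered}
\end{equation}
For the linearization we also need the terms of degree one:
\begin{equation}\label{eq:ell}
\begin{gathered}
 \tau(\ell)=\diag(\ell_1,\ell_2)+\sum_i\ep_iN_i+(\text{degree}\ge2),\\
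 N_i=3\p\circ\begin{pmatrix}0&g_i\\ g_i\p-g_{i,x}&0\end{pmatrix}.
\end{gathered}
\end{equation}

\section{Main results for the $N=1$ supersymmetric KdV equation}
\label{sec:2}

Up to and including Proposition~\ref{prop:point}, a generic point is
fixed. Let $k$ be a formal parameter and $e=\exp(kx-k^3t)$. The algebra
$\UU((\p^{-1}))$ acts on $\UU((k^{-1}))e$, with $\p^ie=k^ie$, and
$X\mapsto Xe$ is a bijection between these two spaces.

\subsection{Nonlocal functions}

We use two infinite groups of potentials. Their construction follows
\cite{MGK} and the construction of odd nonlocal conservation laws
\cite{DM,Ke} by exponentiation in \cite{ARS}.

\subsubsection{Group 1}
Let $\chi=\sum_{j\ge1}\chi_jk^{-j}=vk^{-1}-v_xk^{-2}+\dotsb$ be the formal
solution of
\begin{equation}\label{eq:ric}
 \chi_x+\chi^2+k\chi=v.
\end{equation}
The $\chi_j$ are differential polynomials in $v$. One has the conservation
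law
\[
 \chi_t=\bigl((2v-k^2)\chi+kv-v_x\bigr)_x,
\]
because the injective operator $\p+2\chi+k$ takes both sides to $v_t$.
Hence there is a series $q=\sum_{j\ge1}q_jk^{-j}$, $q_j\in\CC[[x,t]]$,
with $q_x=\chi$ and $q_t=(2v-k^2)\chi+kv-v_x$. Put
\[
 \eta=\exp q=\sum_{j\ge0}\eta_jk^{-j},\qquad y=\eta e,\qquad
 P_r=\p_t+\p^3-3rv\p,
\]
so that $\p P_r=(\p_t-\ell_r)\p$. The formulas for $q_x$ and $q_t$ give
\begin{equation}\label{eq:wave}
\begin{gathered}
 \eta_{xx}=v\eta-k\eta_x,\qquad y_{xx}=vy+ky_x,\qquad
 y_x\eta-y\eta_x=ky\eta,\\
 P_1(\eta)=P_1(y)=0.
\end{gathered}
\end{equation}
It follows that $(y_x\eta_x)_x=v(y\eta)_x$ and
$(y\eta)_{xx}=(2v+k^2)y\eta+2y_x\eta_x$. Therefore
\begin{equation}\label{eq:square}
 P_2(y\eta)=0,\qquad M(y\eta)=k^2(y\eta)_x.
\end{equation}

\subsubsection{Group 2}
If $g$ is one of the $g_i$ and $P_1(\zeta)=0$, then by \eqref{eq:vg} the
system
\begin{equation}\label{eq:pot}
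 \sigma_x=g\zeta,\qquad
 \sigma_t=3vg\zeta-g_{xx}\zeta+g_x\zeta_x-g\zeta_{xx}
\end{equation}
is compatible. For $g=g_i$ and $\zeta=\eta$, choose a solution
$Q_i=\sum_{j\ge0}Q_{ij}k^{-j}$ with $Q_{ij}\in\CC[[x,t]]$. For $g=g_i$ and
$\zeta=y$, the series $\rho_i=\p^{-1}(g_iy)$ is a solution. It needs no
new potentials, since $\p$ is invertible on $\UU((k^{-1}))e$.

Consider the fields
\[
 \FF_0=C(x)\langle v,g_1,\dots,g_n\rangle,\qquad
 \FF_1=\FF_0(q_1,q_3,q_5,\dots),\qquad \FF_2=\FF_1(\{Q_{ij}\}).
\]

\begin{lemma}\label{lem:ind}
The functions $q_2,q_4,\dots$ belong to $\FF_0$. The functions
$q_1,q_3,\dots$ are algebraically independent over $\FF_0$, and the
$Q_{ij}$ are algebraically independent over $\FF_1$.
\end{lemma}

\begin{proof}
Let $\chi^+$ and $\chi^-$ be the parts of $\chi$ that are even and odd in
$k$. The odd part of \eqref{eq:ric} gives
$\chi^+=-\frac12\bigl(\log(1+2\chi^-/k)\bigr)_x$. So $q_{2j}$ differs from
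a differential polynomial in $v$ by an element of $C$.

Suppose that $q_1,q_3,\dots$ are dependent. By Ostrowski's theorem, some
nontrivial $C$-linear combination of the $\chi_{2j+1}$ lies in
$\p(\FF_0)$, and so it is annihilated by the variational derivative
$\delta/\delta v$. Set $v_x=v_{xx}=\dots=0$ in this polynomial identity.
Then $\delta/\delta v$ becomes $d/dv$, and $\chi$ becomes
$(\sqrt{k^2+4v}-k)/2$. Thus $\chi_{2j+1}$ becomes a nonzero multiple of
$v^{j+1}$, and the combination must be trivial, a contradiction.

Hence $\FF_1$ is the field of rational functions over $C(x)$ in the
independent variables $\p^l(v)$, $\p^l(g_i)$, $q_{2j+1}$. Since the
$\chi_j$ do not involve $g_i$, the operator $\delta/\delta g_i$ vanishes
on $\p(\FF_1)$. A dependence among the $Q_{ij}$ would give
$\sum c_{ij}g_i\eta_j\in\p(\FF_1)$ with $c_{ij}\in C$ not all zero. Then
$\sum_jc_{ij}\eta_j=0$ for every $i$. This is impossible, because $\eta_j$
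has degree exactly $j$ in $q_1$.
\end{proof}

\subsection{Dressing operators}

As is usual in the dressing method \cite{Di}, define operators
$W_r=1+O(\p^{-1})$ and $T_r$, $r=1,2$, by
\[
 W_re=k^{-1}(\eta^re)_x,\qquad T_r=W_r\p W_r^{-1}.
\]
Their coefficients lie in $\FF_1$. Equations \eqref{eq:wave} and
\eqref{eq:square} give
\begin{equation}\label{eq:dress}
 (\p_t-\ell_r)W_r=W_r(\p_t+\p^3),\qquad T_1=S,\qquad T_2^2=M\p^{-1}.
\end{equation}
In particular, $T_r$ commutes with $\p_t-\ell_r$. For odd $j$ we have
$\p\eta/\p q_j=k^{-j}\eta$, and so
\begin{equation}\label{eq:dW}
 \p W_r/\p q_j=rW_r\p^{-j}.
\end{equation}

Next, define operators $E_i$ with coefficients in $\FF_2$ by
\[
 E_iW_2e=k^{-2}(yQ_i-\eta\rho_i)_x.
\]
If $\sigma$ solves \eqref{eq:pot} and $P_1(\psi)=0$, then
$P_1(\sigma)=3g_x\zeta_x$ and
\[
 P_1(\psi\sigma)=\psi P_1(\sigma)+3(\psi_x\sigma_x)_x
 =3g_x(\psi\zeta)_x+3g(\psi_x\zeta)_x.
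\]
Applying this twice and using \eqref{eq:wave}, we obtain
\[
 P_1(yQ_i-\eta\rho_i)=3g_i(y_x\eta-y\eta_x)_x=3k^2g_iW_2e.
\]
Together with $y_x=kW_1e$, this yields
\begin{equation}\label{eq:E}
 E_{i,t}-\ell_1E_i+E_i\ell_2=3\p\circ g_i,\qquad
 \p E_i/\p Q_{lj}=\delta_{il}\,W_1\p^{-j-1}W_2^{-1}.
\end{equation}

\subsection{The bosonic limit}

\begin{proposition}\label{prop:body}
Let $r,s\in\{1,2\}$, and let $X\in\UU((\p^{-1}))$ satisfy
$X_t=\ell_rX-X\ell_s$.
\begin{enumerate}
\item[(i)] One has $X=W_rpW_s^{-1}$, where $p$ has coefficients in $C[x]$.
\item[(ii)] If $X\in\UU(\p)$ and $r\ne s$, then $X=0$.
\item[(iii)] If $X\in\UU(\p)$ and $r=s$, then $X=a(T_r)$ for a unique
$a\in\CC((k^{-1}))$.
\item[(iv)] If in \textup{(iii)} $r=2$, then $a$ is a rational function of
$k^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:dress}, the operator $p=W_r^{-1}XW_s=\sum p_i\p^i$ satisfies
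$p_t+[\p^3,p]=0$, that is,
\[
 3p_{i,x}=-3p_{i+1,xx}-p_{i+2,xxx}-p_{i+2,t}.
\]
Descending induction on $i$ proves (i).

Let $X\in\UU(\p)$. By (i), its coefficients lie in $\FF_1$.
Lemmas~\ref{lem:fin} and~\ref{lem:ind} and formula \eqref{eq:dW} give, for
large odd $j$,
\[
 0=\p X/\p q_j=W_r\,(r\p^{-j}p-sp\,\p^{-j})\,W_s^{-1}.
\]
If $r\ne s$, comparison of leading coefficients gives $p=0$. If $r=s$,
then $[\p^{-j},p]=0$. In this case no $p_i$ depends on $x$, since the
highest such coefficient would contribute the leading term
$-jp_{i,x}\p^{i-j-1}$ to the commutator. Then $p_t=-[\p^3,p]=0$, so
$p=a(\p)$. This proves (ii) and (iii).

To prove (iv), note that $T_2$ is the unique square root of $M\p^{-1}$
with leading term $\p$. The coefficients of $T_2-\p$ are therefore
differential polynomials in $v$ over $\CC$ without constant term. By
Lemma~\ref{lem:fin}, $a(T_2)\in\CC\langle v\rangle(\p)$. Clearing
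denominators, we find a differential operator $A\ne0$, with differential
polynomials as coefficients, such that $A\,a(T_2)$ is differential. Write
the part of $A$ of lowest degree in $v,v_x,\dots$ as $\sum m_iA_i(\p)$,
where the $m_i$ are distinct monomials and $0\ne A_i\in\CC[\p]$. The part
of $A\,a(T_2)$ of that degree is $\sum m_iA_i(\p)a(\p)$. Thus each $A_ia$
is a polynomial, and $a$ is rational.

Write $a=a_0(k^2)+ka_1(k^2)$ with rational $a_0$, $a_1$, and suppose that
$a_1\ne0$. Then
\[
 T_2=a_1(M\p^{-1})^{-1}\bigl(a(T_2)-a_0(M\p^{-1})\bigr)
 \in\CC\langle v\rangle(\p).
\]
For a nonzero differential operator over $\CC\langle v\rangle$, let $\nu$
be the number of its irreducible factors of order three. By Ore's theorem,
$\nu$ is well defined and additive under products. It therefore extends to
a homomorphism from the multiplicative group of $\CC\langle v\rangle(\p)$
to $\mathbb Z$. So $\nu(M)=\nu(M\p^{-1})=2\nu(T_2)$ is even, which means
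that $M$ is reducible. Being skew-adjoint, $M$ then has a right factor
$\p-c$ with $c\in\CC\langle v\rangle$, and
\[
 c_{xx}+3cc_x+c^3-4vc-2v_x=0.
\]
No constant satisfies this equation. If $\p^m(v)$, $m\ge0$, is the highest
derivative in $c$, then $\p^{m+2}(v)$ occurs in $c_{xx}$ and in no other
term. This contradiction shows that $a_1=0$.
\end{proof}

\begin{remark}
Statement (iv) fails for $r=1$, since $T_1=S$ is rational. The bosonic
limit thus has additional rational recursion operators, such as
$\diag(S,0)$. They are excluded below by the terms linear in $\phi$.
\end{remark}

\subsection{Recursion operators for symmetries}

\begin{proposition}\label{prop:point}
Let $X=\sum\ep_IX_I$ be rational and $X_t=[\tau(\ell),X]$. Then
$X\equiv\sum_I\ep_Ih_I(\tau(R))$ for some $h_I\in\CC(\lambda)$.
\end{proposition}

\begin{proof}
Let $m<n$, and suppose that $X_I=0$ for $|I|<m$. It suffices to show that
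each $X_I$ with $|I|=m$ is the body of some $h_I(\tau(R))$. We can then
subtract the rational solutions $\ep_Ih_I(\tau(R))$ and proceed by
induction on $m$.

In degree $m$ the equation reads $X_{I,t}=[\diag(\ell_1,\ell_2),X_I]$.
Applying Proposition~\ref{prop:body} to the four entries, we get
\[
 X_I=\diag\bigl(a_I(T_1),b_I(T_2)\bigr),\qquad
 a_I\in\CC((k^{-1})),\quad b_I\in\CC(k^2).
\]
In particular, $X_I$ is even, so
$[\ep_iN_i,\ep_IX_I]=\ep_I\ep_i[N_i,X_I]$.

Now let $|I'|=m+1$, and let $Z$ be the $(1,2)$-entry of $X_{I'}$. For
$i\in I'$, abbreviate $a_{I'\setminus\{i\}}$ and $b_{I'\setminus\{i\}}$ to
$a_i$ and $b_i$. By \eqref{eq:ell},
\[
 Z_t-\ell_1Z+Z\ell_2=\sum_{i\in I'}\pm
 \bigl((3\p\circ g_i)\,b_i(T_2)-a_i(T_1)\,(3\p\circ g_i)\bigr).
\]
By \eqref{eq:E} and Proposition~\ref{prop:body}(i), it follows that
\[
 Z=\sum_{i\in I'}\pm\bigl(E_ib_i(T_2)-a_i(T_1)E_i\bigr)+W_1pW_2^{-1},
\]
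with the same signs, where $p$ has coefficients in $C[x]$. Hence $Z$ has
coefficients in $\FF_2$, and the $Q_{ij}$ enter only through the $E_i$.
The second formula in \eqref{eq:E} gives
\[
 \p Z/\p Q_{ij}=\pm W_1\p^{-j-1}\bigl(b_i(\p)-a_i(\p)\bigr)W_2^{-1}.
\]
Since $Z$ is rational, this vanishes for large $j$ by Lemmas~\ref{lem:fin}
and~\ref{lem:ind}. So $a_i=b_i$.

As $m<n$, every $I$ with $|I|=m$ has the form $I'\setminus\{i\}$. Thus
$a_I=b_I=h_I(k^2)$ with $h_I$ rational. By \eqref{eq:bodies} and
\eqref{eq:dress}, $X_I$ is the body of $h_I(\tau(R))$.
\end{proof}

\begin{theorem}\label{th:rec}
In any covering, every rational solution of \eqref{eq:rec} is a series
$\sum_{i\le m}c_iR^i$ whose coefficients $c_i$ are first integrals. In an
irreducible covering, the rational solutions of \eqref{eq:rec} are exactly
the operators $h(R)$ with $h\in\CC(\lambda)$.
\end{theorem}

\begin{proof}
Let $X\ne0$ be a rational solution with leading term $aD^l$. At every
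generic point, Proposition~\ref{prop:point} applies to $\tau(X)$. Since
$R=D^4+\dotsb$, either $\tau(a)\equiv0$, or $l$ is divisible by $4$ and
$\tau(a)$ is congruent to an element of $\Lambda$. In both cases
$\tau(D(a))\equiv\tau(a_t)\equiv0$. By Lemma~\ref{lem:gen}, $D(a)=a_t=0$,
so $a$ is a first integral. By the same lemma, the second case occurs at
some point, so $l=4m$. Then $X-aR^m$ is a rational solution of lower
order. Iterating, we obtain the series.

If the covering is irreducible, then $X=h(R)$ with
$h\in\CC((\lambda^{-1}))$. At a generic point, the $(2,2)$-entry
$h(T_2^2)$ of the body of $\tau(X)$ is rational. By
Proposition~\ref{prop:body}(iv), $h$ is a rational function.

Conversely, every nonzero polynomial in $R$ has a constant leading
coefficient and is therefore invertible. So $h(R)$ is a rational solution
for every $h\in\CC(\lambda)$.
\end{proof}

\begin{remark}\label{rem:kdv}
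The same proof applies to the classical KdV equation. One omits the odd
variables and uses Proposition~\ref{prop:body} with $r=s=2$ in place of
Proposition~\ref{prop:point}. Thus, in any irreducible covering of KdV,
the rational recursion operators are the rational functions of the Lenard
operator $\p^2-4u-2u_x\p^{-1}$.
\end{remark}

\subsection{Recursions for generating functions, Hamiltonian and
symplectic structures}

\begin{theorem}\label{th:ham}
In an irreducible covering, the rational solutions of \eqref{eq:corec},
\eqref{eq:ham} and \eqref{eq:symp} are exactly the operators $h(L)$,
$h(R)K$ and $Jh(R)$, respectively, with $h\in\CC(\lambda)$.
\end{theorem}

\begin{proof}
The operators $K$ and $J$ are rational and invertible. An operator $X$
solves \eqref{eq:corec}, \eqref{eq:ham} or \eqref{eq:symp} if and only if
$J^{-1}XJ$, $XK^{-1}$ or $J^{-1}X$, respectively, solves \eqref{eq:rec}.
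Now apply Theorem~\ref{th:rec} and note that $JRJ^{-1}=L$.
\end{proof}

In particular, no rational recursion operator changes the parity of
symmetries, and no rational Hamiltonian operator has parity opposite to
that of $K$.

\begin{remark}
Skew-symmetry, the Jacobi identity and closedness were not assumed. The
Hamiltonian and symplectic structures in the strict sense are therefore
contained in these lists. Conversely, the operators with polynomial $h$
are known to have these properties; see \cite{FMR,OP} and
\cite[Subsection~2.10]{KKV}. We do not reprove this.
\end{remark}

\subsection{Canonical representation}

Call a covering \emph{triangular} if its nonlocal variables can be well
ordered so that each $w^\alpha_x$ is a polynomial in $x$, $t$, $u_j$,
$\phi_j$ and the preceding nonlocal variables. The nonlocal variables are
then iterated integrals. The covering used in \cite{KKV} is triangular.

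\begin{theorem}\label{th:can}
Let $h\in\CC(\lambda)$, and let $X$ be one of $h(R)$, $h(R)K$, $Jh(R)$,
$h(L)$. Then $X$ has the form \eqref{eq:can}, with polynomial coefficients
in some triangular covering, if and only if $h$ is a polynomial.
\end{theorem}

\begin{proof}
Sufficiency follows by a standard argument, cf.\ \cite{EOR,MN,Se04}. If
$h$ is a polynomial, then $X$ is a sum of products of differential
operators and $D^{-1}$. For $c$ of parity $|c|$ one has
\[
 D^{-1}cD=(-1)^{|c|}\bigl(c-D^{-1}\circ D(c)\bigr),\qquad
 D^{-1}\circ D(c)\circ D^{-1}=cD^{-1}-(-1)^{|c|}D^{-1}c.
\]
These rules bring $X$ to the form \eqref{eq:can} once finitely many
equations $D(c)=b_1+\theta b_2$ are solved. Such an equation has the
solution $c=w^0+\theta b_1$ in the triangular extension given by
$w^i_x=\p_t^i(b_2)$, $w^i_t=w^{i+1}$, $i\ge0$.

For necessity, fix a generic point. Let $\mathcal P$ be the smallest
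subring of $\CC[[x,t]]$ that contains $\CC[[t]]$ and $v$ and is closed
under differentiation and integration in $x$. It contains the bodies of
all $\tau(w^\alpha)$. Let $\mathcal W$ be the set of finite sums
$\sum_{i\ge0}a_i\p^i+\sum_jb_j\p^{-1}c_j$ with coefficients in
$\mathcal P$. It is an algebra, because
$\p^{-1}c_x\p^{-1}=c\p^{-1}-\p^{-1}c$, and it contains $S$ and
$\p^{\pm1}$.

If $X$ has the stated form, then all entries of the body of $\tau(X)$
belong to $\mathcal W$. By \eqref{eq:bodies}, in the four cases one of
these entries is
\[
 h(S^2),\qquad Sh(S^2)\p,\qquad \p^{-1}Sh(S^2),\qquad \p^{-1}h(S^2)\p,
\]
respectively. Hence $f(S)\in\mathcal W$, where $f(k)$ is $h(k^2)$ or
$kh(k^2)$.

Suppose that $h$ is not a polynomial. Then $f$ has a pole $\mu\in\CC$. By
B\'ezout's identity for the numerator and denominator of $f$, the function
$(k-\mu)^{-1}$ belongs to $\CC[k,f]$. So $(S-\mu)^{-1}\in\mathcal W$. Put
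$H=(S-\mu)\p=\p^2-\mu\p-v$. Then $H^{-1}\in\mathcal W$, and so
$H^{-1}=\sum_jb_j\p^{-1}c_j$. Passing to $C$-linear combinations, we may
assume that the $c_j$ are linearly independent over $C$ and that the $b_j$
are nonzero. Now
\[
 0=(HH^{-1})_-=\sum_jH(b_j)\p^{-1}c_j,
\]
so $\sum_jH(b_j)\,\p^l(c_j)=0$ for all $l\ge0$. The Wronskian of the $c_j$
is nonzero, and therefore $H(b_j)=0$.

Thus $H(b)=0$ has a nonzero solution in a field obtained from
$C(x)\langle v\rangle$ by finitely many steps $\FF\subset\FF(\xi)$ with
$\xi_x\in\FF$. By Ostrowski's theorem, each proper step is transcendental.
If a nonzero solution in $\FF(\xi)$ is expanded in decreasing powers of
$\xi$, then its leading coefficient is a nonzero solution in $\FF$.
Descending the tower, we find a nonzero $b\in C(x)\langle v\rangle$ with
$b_{xx}=\mu b_x+vb$. It cannot lie in $C(x)$, since $v\notin C(x)$. If
$\p^m(v)$ is the highest derivative in $b$, then $\p^{m+2}(v)$ occurs on
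the left-hand side only. This is a contradiction.
\end{proof}

\subsection{Local structures}

\begin{theorem}\label{th:loc}
In an irreducible covering, the local solutions of \eqref{eq:ham} are the
constant multiples of $K$. The local solutions of \eqref{eq:rec} and
\eqref{eq:corec} are the constants, and \eqref{eq:symp} has no nonzero
local solution.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:ham}, a local solution of \eqref{eq:ham} has the form
$h(R)K$. Its coefficients are then differential polynomials in $\Phi$, so
$h=\sum h_m\lambda^m$ is a polynomial by Theorem~\ref{th:can}. By
\eqref{eq:bodies}, the operator $\sum h_mS^{2m+1}\p$ is differential. The
part of $S^{2m+1}\p$ that is quadratic in $v$ equals
\[
 \sum_{i+j+l=2m-1}\p^i\circ v\,\p^{j-1}\circ v\,\p^l,\qquad i,j,l\ge0.
\]
Only the terms with $j=0$ have a part of negative order. Writing
$v^{(i)}=\p^i(v)$, we obtain
\[
 \sum_{m\ge1}h_m\sum_{i+l=2m-1}(-1)^l\,v^{(i)}\p^{-1}v^{(l)}=0.
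\]
The $v^{(l)}$ are linearly independent over $C$. By the Wronskian argument
used above, the coefficient $\sum_{m\ge1}h_mv^{(2m-1)}$ of $\p^{-1}v$
vanishes. Hence $h$ is constant.

If $h(R)$ or $h(L)$ is local, then so is $h(R)K=Kh(L)$, and $h$ is
constant. If $Jh(R)$ is local, then so is $KJh(R)K=Rh(R)K$, and
$\lambda h(\lambda)$ is a constant $c$. Then $Jh(R)=cK^{-1}$, which is
local only for $c=0$.
\end{proof}

\section{Conclusion}\label{sec:3}

Theorems~\ref{th:rec}--\ref{th:loc} complete the description of operators
begun in \cite{KKV}. The series generated there span all canonical
operators with polynomial coefficients in every irreducible triangular
covering. Arbitrary irreducible coverings and arbitrary rational
nonlocalities add only the rational functions of $R$. In particular, the
field of rational recursion operators does not depend on the irreducible
covering. In the spirit of \cite{DS}, it attaches a curve to
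\eqref{eq:skdv} without reference to a Lax pair, and this curve is the
projective line.

Two questions are not settled here. The first is whether the five
hierarchies of \cite{KKV} exhaust the symmetries in triangular coverings.
The second is the corresponding classification for the $N=2$ equations
discussed in \cite{Ma00}. Lemma~\ref{lem:fin} does not depend on the
equation; it is close to the observation in \cite{Kr} that a
finite-dimensional covering trivializes only finitely many independent
conservation laws. For the $N=2$ equations, the main task would be to find
the dressing operators and to prove an analogue of Lemma~\ref{lem:ind}.

\end{document}
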